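\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{blank}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Zp}{\mathbb{Z}_p}
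\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of Wortmann's theorem\\ on the $\mu$-ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wortmann proved that the $\mu$-ordinary locus of a Shimura variety of Hodge type with good reduction is open and dense, is equal to the generic Ekedahl-Oort stratum, and carries only one Dieudonn\'e module with tensors. We derive all three statements directly from Kisin's local coordinates on the integral model. The group theory needed consists of the Iwasawa and Bruhat decompositions, Lang's theorem for tori and vector groups, and the computation of one differential.
\end{abstract}

\tableofcontents

\section{Introduction}

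Let $(\mathbf G,X)$ be a Shimura datum of Hodge type with reflex field $\mathbf E$. Let $p$ be a prime such that $\mathbf G$ has a reductive model $\cG$ over $\Zp$, and let $v\mid p$ be a place of $\mathbf E$, with residue field $\kappa(v)$. For sufficiently small $\mathsf K^p\subseteq\mathbf G(\mathbb A_f^p)$, Kisin \cite{Ki1} constructed a smooth model $\sS$ over $o_{\mathbf E,(v)}$ of the Shimura variety of level $\cG(\Zp)\mathsf K^p$. If $p=2$ we impose the hypotheses of (\cite{Ki1}, 2.3.8), as is done in \cite{Wo}. The model carries an abelian scheme, so each geometric point $y$ in characteristic $p$ has a Dieudonn\'e module $\bD_y$, and this module comes with tensors $s_y$. Classifying the pairs $(\bD_y,s_y)$ after inverting $p$ gives the Newton strata, and classifying them modulo $p$ gives the Ekedahl-Oort strata. The Newton stratum with the largest index is the \emph{$\mu$-ordinary locus}.

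For Siegel modular varieties this is the usual ordinary locus, whose density goes back to Koblitz \cite{Kob}. In the PEL case density is due to Wedhorn \cite{We}, and Moonen \cite{Mo} identified the locus with the generic Ekedahl-Oort stratum. Vasiu treated the density question for his integral models in (\cite{Va1}, 4.2). For the models $\sS$, Wortmann proved the following two theorems (\cite{Wo}, Thms.~1.1 and 1.2). Here $\Fbar$ is an algebraic closure of $\kappa(v)$.

\begin{theorem}\label{Main1}
The $\mu$-ordinary points form a dense open subset of $\sS\otimes\kappa(v)$.
\end{theorem}

\begin{theorem}\label{Main2}
A point of $\sS\otimes\Fbar$ is $\mu$-ordinary if and only if it belongs to the generic Ekedahl-Oort stratum. The pairs $(\bD_x,s_x)$ attached to the $\mu$-ordinary points $x\in\sS(\Fbar)$ are all isomorphic.
\end{theorem}

Besides Kisin's construction, the proof in \cite{Wo} rests on four substantial results: Zhang's construction of a smooth map to the stack of $G$-zips \cite{Zh}, the description of the topology of that stack by Pink, Wedhorn and Ziegler \cite{PWZ}, a theorem on fundamental alcoves \cite{GHN}, and the Hodge-Newton decomposition for affine Deligne-Lusztig sets \cite{Kot,MV}. The account of Shankar and Zhou (\cite{SZ}, \S2) also uses the Hodge-Newton decomposition. Later approaches reach more general situations with further theory. He and Nie \cite{HN} work under the He-Rapoport axioms and use straight elements of affine Weyl groups. Kisin, Madapusi Pera and Shin \cite{KMS} prove density by global methods, which also apply at parahoric level. Madapusi and Youcis \cite{MY} obtain the smooth map to $G$-zips from the stacks of apertures.

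In this article we prove both theorems without any of these results. We quote Kisin's description of the completed local rings of $\sS$, by which he proves smoothness, and the definitions of the strata. Everything else is proved here from standard facts.

Let us describe the argument. In a suitable basis the Frobenius of $\bD_y$, for $y\in\sS(k)$, is $h\mu(p)\sigma$ with $h\in\cG(W(k))$. Here $\mu$ is a dominant cocharacter given by the Shimura datum. The Ekedahl-Oort stratum of $y$ is the orbit of the reduction $\bar h$ under the zip group. Let $\Omega$ be the orbit of $1$, and let $B_-$ be the negative Borel subgroup. There are three steps.
\begin{enumerate}[(1)]
\item If $\bar h\in B_-$, then successive approximation produces a basis in which $h=1$.
\item If $y$ is $\mu$-ordinary, then the Iwasawa and Bruhat decompositions produce a basis in which $\bar h\in B_-$. Together with (1), this shows that $y$ is $\mu$-ordinary exactly when $\bar h\in\Omega$.
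\item In Kisin's coordinates, deforming $y$ multiplies $\bar h$ by a variable element of a subgroup $U_-\subseteq B_-$. Since $d\sigma=0$, the orbits through any coset $U_-a$ cover a dense open set. For $a=1$ this shows, by (1), that $\Omega$ is open. For $a=\bar h$ it then shows that the generic deformation of $y$ is $\mu$-ordinary.
\end{enumerate}

The saving comes from working with $B_-$ throughout, in place of the parabolic subgroup of the Newton point. In (2) we then need no control over the conjugating element, which is what the Hodge-Newton decomposition provides. Moreover the single statement (1) serves for the uniqueness of the Dieudonn\'e module, for the comparison of strata and for the openness of $\Omega$.

The individual techniques have precedents. Statement (1) is the special case of the theorem on fundamental alcoves that is quoted in \cite{Wo}, and our proof is a stripped-down form of the approximation method of \cite{GHKR}. Step (2) opens like Kottwitz's proof of Mazur's inequality and of the Hodge-Newton decomposition \cite{Kot}, and the pairing with $2\rho$ plays a similar role in \cite{HN}. The differential in (3) is Lang's device, which also underlies Zhang's smoothness theorem. The dictionary between Dieudonn\'e modules and orbits (Lemmas \ref{ZipLem} and \ref{RedLem}) is known from \cite{Va2}, \cite{Vi} and (\cite{Wo}, Prop.~6.7), and we reprove what we use of it.

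Sections \ref{NotSec} to \ref{StratSec} set up the objects. Section \ref{CompSec} deduces the theorems from two group theoretic propositions. These are proved in Section \ref{GroupSec}, which uses nothing about Shimura varieties.

\section{General notations and conventions}\label{NotSec}

\begin{blank}
Put $W=W(\Fbar)$. The letter $k$ denotes an algebraically closed extension of $\Fbar$. Given $k$, we write $\cO=W(k)$ and $L=\cO[1/p]$, with Frobenius $\sigma$. We set $K=\cG(\cO)$ and $K_n=\ker(K\to\cG(\cO/p^n))$, and denote reduction modulo $p$ by a bar. For $g\in\cG(L)$ let
\[
[g]=\{cg\sigma(c)^{-1}\mid c\in\cG(L)\},\qquad
\langle g\rangle=\{cg\sigma(c)^{-1}\mid c\in K\}.
\]
\end{blank}

\begin{blank}
We are given a closed embedding $\cG\subseteq\GL(D)$, where $D$ is a finite free $\Zp$-module. Fix a maximal torus $\cT$ and opposite Borel subgroups $\cB_\pm=\cT\cN_\pm$ over $\Zp$. The roots in $\cN_+$ are called positive, and $2\rho$ is their sum. We are also given a dominant cocharacter $\chi$ of $\cT_W$ which has weights $0$ and $1$ on $D_W$, with weight spaces $D^0$ and $D^1$. Put $\mu=\sigma(\chi)$. Then
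\begin{equation}\label{minuscule}
\langle\alpha,\mu\rangle\in\{0,1\}\quad\text{for every positive root }\alpha .
\end{equation}
Let $\cM\subseteq\cG_W$ be the centralizer of $\chi$, and let $\cU_\pm\subseteq\cN_{\pm,W}$ be generated by the root groups with $\pm\langle\alpha,\chi\rangle>0$. The parabolic subgroup $\cP=\cM\cU_+$ is the stabilizer of $D^1$, and multiplication $\cU_-\times\cP\to\cG_W$ is an open immersion.

Roman letters $G,T,B_-,M,P,U_\pm,N_\pm$ denote the fibers over $\Fbar$. The map $\sigma$ on $G(k)$ comes from an endomorphism of the algebraic group $G$ whose differential is zero.
\end{blank}

\begin{blank}
The \emph{zip group} is the connected algebraic group
\[
E=\{(mu,\,u'\sigma(m))\mid m\in M,\ u\in U_+,\ u'\in\sigma(U_-)\}\subseteq G\times G .
\]
It acts on $G$ by $(q,q')\cdot a=qaq'^{-1}$. We write $\Omega$ for the orbit of $1$. This is a locally closed subvariety of $G$, and $\Omega(k)=E(k)\cdot1$ for every $k$.
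\end{blank}

\section{The integral canonical model}\label{ModelSec}

Choose a symplectic embedding of $(\mathbf G,X)$ and a lattice $\Lambda$ in the symplectic space as in (\cite{Ki1}, 2.3). Let $D$ be the dual of $\Lambda\otimes\Zp$. Then $\cG\subseteq\GL(D)$ is the stabilizer of a finite family of tensors $s$. We take for $\chi$ the dominant representative of the inverse of the Hodge cocharacter of $X$. With this choice $\mu$ is the cocharacter denoted by the same letter in \cite{Wo}.

Let $\cA\to\sS$ be the abelian scheme, and let $\cV=H^1_{\mathrm{dR}}(\cA/\sS)$, with Hodge filtration $\Fil^1\cV$. Kisin attaches to $s$ a family of tensors $s_{\mathrm{dR}}$ on $\cV$ which are horizontal and invariant under the crystalline Frobenius (\cite{Ki1}, 2.3.9 and its proof). We write $S=\sS\otimes\Fbar$.

\begin{definition}
A \emph{chart} consists of a $p$-adically complete flat $W$-algebra $A$, a lift $\sigma\colon A\to A$ of Frobenius extending the one on $W$, a point of $\sS(A)$, and an isomorphism
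\[
(D_A,\ s,\ D^1_A)\stackrel{\sim}{\longrightarrow}(\cV_A,\ s_{\mathrm{dR}},\ \Fil^1\cV_A).
\]
We use this isomorphism to view the crystalline Frobenius $F$ of $\cV_A$ as a $\sigma$-linear endomorphism of $D_A$.
\end{definition}

Let $R=W[[t_1,\dots,t_d]]$ be the completion of $\cU_-$ along the unit section $t_1=\dots=t_d=0$. Put $\sigma(t_i)=t_i^p$, and let $u_R\in\cU_-(R)$ be the tautological point.

\begin{theorem}[Kisin]\label{KisinThm}
Let $x\in S(\Fbar)$. There is a chart with ring $R$ which identifies $R$ with the completed local ring of $\sS_W$ at $x$, and in which
\[
F=u_R\,g_0\,(1\otimes\sigma)\quad\text{for some }g_0\in\cG(W[1/p]).
\]
\end{theorem}

This is Faltings' explicit deformation (\cite{Ki1}, 1.5.1--1.5.4; see also \cite{SZ}, \S4). It is matched with the completed local ring and with $s_{\mathrm{dR}}$ in the proofs of (\cite{Ki1}, 2.3.5 and 2.3.9). Kisin uses a cocharacter of $\cG_W$ splitting the Hodge filtration at $x$. It is conjugate to $\chi$, as one sees by lifting $x$ to $W$ and embedding $W$ into $\mathbb C$ (cf.\ \cite{Ki2}, 1.4.1). We have changed the basis by an element of $\cG(W)$ to make it equal to $\chi$.

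\begin{lemma}\label{ChartLem}
There are charts $A$ such that the schemes $\Spec A/p$ form an \'etale covering of $S$.
\end{lemma}

\begin{proof}
The isomorphisms from $(D,s,D^1)$ to $(\cV,s_{\mathrm{dR}},\Fil^1\cV)$ form a scheme of finite type over $\sS_W$. By Theorem \ref{KisinThm} it becomes isomorphic to $\cP$ over the completed local ring at any $x\in S(\Fbar)$. Hence its fiber over $x$ is nonempty and it is smooth along that fiber. It therefore has a section over an affine \'etale neighborhood $\Spec A_0$ of $x$. Let $A$ be the $p$-adic completion of $A_0$. It has a lift of Frobenius because $A_0$ is smooth over $W$.
\end{proof}

\section{Stratifications of the special fiber}\label{StratSec}

\subsection{The Dieudonn\'e module in a chart}

For $y\in S(k)$ let $(\bD_y,F,V)$ be the contravariant Dieudonn\'e module of $\cA_y$. It is the pullback of $\cV$ along any lift of $y$ to $\cO$. The pullback $s_y$ of $s_{\mathrm{dR}}$ does not depend on the lift, because $s_{\mathrm{dR}}$ is horizontal.

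\begin{construction}
Let $A$ be a chart. Since $F(\Fil^1\cV_A)\subseteq p\cV_A$, the map $F\circ\chi(p)^{-1}$ is a $\sigma$-linear endomorphism of $D_A$. Thus
\[
F=h_A\,\mu(p)\,(1\otimes\sigma)\quad\text{for a unique }h_A\in\End(D_A).
\]
Let $f\colon A\to k$ be a homomorphism of $W$-algebras, and let $y\in S(k)$ be the resulting point. Let $\tilde f\colon A\to\cO$ be the Teichm\"uller lift of $f$, that is, the unique lift commuting with $\sigma$. Pulling back along $\tilde f$ gives an isomorphism
\begin{equation}\label{basis}
(\bD_y,\ s_y,\ F)\cong\big(D_\cO,\ s,\ h\mu(p)(1\otimes\sigma)\big),\qquad h=\tilde f(h_A).
\end{equation}
We call $h$ a \emph{matrix of $y$}. Note that $\bar h=f(h_A)$. By Lemma \ref{ChartLem}, every $y\in S(k)$ has a matrix.

A matrix $h$ always lies in $K$. Indeed, the cokernels of $F$ and of $\mu(p)$ both have length $\dim\cA_y$, so $h$ is invertible. It fixes $s$ because $F$, $\mu(p)$ and $1\otimes\sigma$ do.
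\end{construction}

\subsection{The Newton stratification}

By \eqref{basis}, the isomorphism class of $(\bD_y,s_y)$ is recorded by $\langle h\mu(p)\rangle$, and its isogeny class by $[h\mu(p)]$. The set of $\sigma$-conjugacy classes does not change when $k$ is enlarged (\cite{RR}, 1.3), so $[h\mu(p)]$ depends only on the image of $y$ in $\sS\otimes\kappa(v)$. The Newton strata are the level sets of this invariant.

The class $[\mu(p)]$ has as Newton point the Galois average of $\mu$, and as Kottwitz invariant the image of $\mu$. By the definition of the index set $B(\mathbf G,\mu)$ it is therefore the largest element of that set. Thus $y$ is \emph{$\mu$-ordinary} if and only if $h\mu(p)\in[\mu(p)]$.

\subsection{The Ekedahl-Oort stratification}

The Ekedahl-Oort stratum of $y\in S(k)$ is defined by the isomorphism class of the $G$-zip given by $\bD_y/p$ (\cite{Zh}; \cite{Wo}, \S5.3). Such a class is the same thing as an $E(k)$-orbit in $G(k)$, by the following recipe (\cite{PWZ}, 3.5 and 3.10). Choose isomorphisms $i_+,i_-\colon(D_k,s)\to(\bD_y/p,s_y)$ with
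\begin{equation}\label{zip}
\begin{aligned}
i_+(D_k^1)&=\ker F, &\qquad i_-(\sigma e)&=F(i_+e) &&\text{for }e\in D^0_k,\\
i_-(\sigma D_k^0)&=\im F, & V(i_-(\sigma e))&=i_+e &&\text{for }e\in D^1_k .
\end{aligned}
\end{equation}
The conditions on the left say that $i_+$ and $i_-$ trivialize the Hodge filtration and the conjugate filtration. Those on the right say that they correspond under the Cartier isomorphisms. The orbit attached to $y$ is that of $i_+^{-1}i_-\in G(k)$.

The \emph{generic} stratum is the one attached to the open orbit. In \cite{Wo} it has the label $w_{\max}$.

\begin{lemma}\label{ZipLem}
If $h$ is a matrix of $y$, then the orbit attached to $y$ is $E(k)\cdot\bar h$.
\end{lemma}

\begin{proof}
Use the identification \eqref{basis}. For $e\in D^0_\cO$ we have $Fe=h\sigma(e)$. For $e\in D^1_\cO$ we have $Fe=ph\sigma(e)$, and so $V(h\sigma(e))=e$. Hence $i_+=1$ and $i_-=\bar h$ satisfy \eqref{zip}.
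\end{proof}

\section{Comparing the stratifications}\label{CompSec}

The next two propositions are proved in Section \ref{GroupSec}.

\begin{proposition}\label{EquivProp}
For $h\in K$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $h\mu(p)\in[\mu(p)]$,
\item $h\mu(p)\in\langle\mu(p)\rangle$,
\item $\bar h\in\Omega(k)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{OpenProp}
The orbit $\Omega$ is open in $G$, and it meets $U_-a$ for every $a\in G(\Fbar)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main2}]
Since $G$ is irreducible, Proposition \ref{OpenProp} shows that $\Omega$ is the unique open orbit. Let $h$ be a matrix of $y\in S(k)$. Condition (i) of Proposition \ref{EquivProp} says that $y$ is $\mu$-ordinary. By Lemma \ref{ZipLem}, condition (iii) says that $y$ lies in the generic Ekedahl-Oort stratum. Condition (ii) says that $(\bD_y,s_y,F)$ is isomorphic to $(D_\cO,s,\mu(p)(1\otimes\sigma))$, which does not depend on $y$.
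\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
The projection $S\to\sS\otimes\kappa(v)$ is open and surjective, so we may work on $S$.

Let $A$ be one of the charts of Lemma \ref{ChartLem}. The reduction of $h_A$ is a morphism $\Spec A/p\to\End(D_{\Fbar})$. Its image lies in $G$, because matrices of points lie in $K$. By Proposition \ref{EquivProp} the $\mu$-ordinary points of $\Spec A/p$ form the preimage of $\Omega$, which is open. As \'etale maps are open, the $\mu$-ordinary locus is open in $S$.

Now let $x\in S(\Fbar)$, and take the chart $R$ of Theorem \ref{KisinThm}. Then $h_R=u_Rh_0$ with $h_0=g_0\mu(p)^{-1}$. Setting all $t_i=0$ shows that $h_0$ is a matrix of $x$, so $h_0\in\cG(W)$. Let $k$ be an algebraic closure of the fraction field of $R/p$, let $f\colon R\to k$ be the natural map, and let $y\in S(k)$ be the resulting point. The point $f(u_R)\in U_-(k)$ lies over the generic point of $U_-$. By Proposition \ref{OpenProp} the set $\{u\in U_-\mid u\bar h_0\in\Omega\}$ is open and nonempty, so it contains the generic point. Hence $f(h_R)\in\Omega(k)$, and $y$ is $\mu$-ordinary by Proposition \ref{EquivProp}. The image of $y$ in $S$ specializes to $x$. So the closure of the $\mu$-ordinary locus contains all closed points, and is equal to $S$.
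\end{proof}

\section{The ordinary class of an unramified group}\label{GroupSec}

\begin{notation}
Consider the automorphism
\[
\phi(g)=\mu(p)\sigma(g)\mu(p)^{-1}=\sigma\big(\chi(p)g\chi(p)^{-1}\big)
\]
of $\cG(L)$, and let $\psi=\phi^{-1}$. Write $h\sim h'$ if $h'=ch\phi(c)^{-1}$ for some $c\in K$. This is equivalent to $\langle h\mu(p)\rangle=\langle h'\mu(p)\rangle$.

Conjugation by $\mu(p)$ multiplies the coordinate of the root group of $\alpha$ by $p^{\langle\alpha,\mu\rangle}$, and $\sigma$ permutes the positive roots, preserving heights. Consequently:
\begin{enumerate}[(a)]
\item $\phi$ maps $\cN_+(\cO)$ and each $\cN_+(\cO)\cap K_n$ into itself;
\item $\psi$ maps $\cB_-(\cO)$ and each $\cB_-(\cO)\cap K_n$ into itself;
\item $\phi=\sigma$ on $\cM(\cO)$, while $\phi(\cU_+(\cO))\subseteq K_1$ and $\psi(\sigma\cU_-(\cO))\subseteq K_1$.
\end{enumerate}
We use Lang's theorem in two forms. The map $t\mapsto\sigma^{-1}(t)t^{-1}$ is surjective on $T(k)$. If $\theta$ is a $\sigma$-linear or $\sigma^{-1}$-linear endomorphism of a finite dimensional $k$-vector space, then $1-\theta$ is surjective. (The space is the sum of a part on which $\theta$ is nilpotent and a part with a basis of fixed vectors. On the latter one solves Artin-Schreier equations.)
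\end{notation}

\begin{lemma}\label{RedLem}
The set of pairs $(\bar c,\overline{\phi(c)})$, where $c\in K$ and $\phi(c)\in K$, is $E(k)$.
\end{lemma}

\begin{proof}
Let $m\in\cM(\cO)$, $u\in\cU_+(\cO)$ and $u'\in\sigma\cU_-(\cO)$. By (c), the element $c=\psi(u')mu$ and its image under $\phi$ lie in $K$, and they give the pair $(\bar m\bar u,\bar u'\sigma(\bar m))$. Every element of $E(k)$ arises in this way.

Conversely, suppose $c,\phi(c)\in K$. Then $\chi(p)c\chi(p)^{-1}$ is integral, so the block $D^1\to D^0$ of $c$ is divisible by $p$. Thus $\bar c\in P(k)$. Since $\cU_-\cP$ is open in $\cG_W$, we can write $c=u_-mu$ with $u_-\in\cU_-(\cO)$ and $m,u$ as above. The element $u'=\phi(u_-)=\phi(c)\phi(mu)^{-1}$ lies in $\sigma\cU_-(L)\cap K=\sigma\cU_-(\cO)$. So $c$ has the form already considered.
\end{proof}

\begin{lemma}\label{LangLem}
If $h\in K$ and $\bar h\in B_-(k)$, then $h\sim1$.
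\end{lemma}

\begin{proof}
We first move $h$ into $K_1$. Put $B_0=B_-(k)$, and for $j\ge1$ let $B_j$ be generated by the root groups of the roots $-\alpha$, where $\alpha$ has height at least $j$. By (b), $\psi$ induces an endomorphism of $B_0$, and it preserves each $B_j$. On $B_0/B_1=T(k)$ it is $\sigma^{-1}$. For $j\geq 1$ it is $\sigma^{-1}$-linear on the vector space $B_j/B_{j+1}$. So $b\mapsto\psi(b)b^{-1}$ is surjective on each of these commutative quotients. If $\bar h\in B_j$, we can therefore choose $b\in\cB_-(\cO)$ such that $\psi(b)hb^{-1}$ reduces into $B_{j+1}$. Since $h\sim\psi(b)hb^{-1}$, after finitely many steps we may assume $h\in K_1$.

Now suppose $h\in K_n$ with $n\ge1$. We have
\[
K_n/K_{n+1}\cong\Lie(N_+)_k\oplus\Lie(B_-)_k .
\]
Let $(X_+,X_-)$ be the class of $h$. By (a) and (b), $\phi$ induces a $\sigma$-linear endomorphism of the first summand, and $\psi$ a $\sigma^{-1}$-linear endomorphism of the second. Solve
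\[
(1-\phi)Y_+=-X_+,\qquad(1-\psi)Y_-=X_- ,
\]
and lift $Y_+$ to $a\in\cN_+(\cO)\cap K_n$ and $Y_-$ to $b\in\cB_-(\cO)\cap K_n$. Then $c_n=a\psi(b)$ and $\phi(c_n)=\phi(a)b$ lie in $K_n$, and the class of $c_nh\phi(c_n)^{-1}$ is
\[
(Y_++X_+-\phi Y_+,\ \ \psi Y_-+X_--Y_-)=0 .
\]
Replace $h$ by $c_nh\phi(c_n)^{-1}\in K_{n+1}$ and repeat. The products $c_n\cdots c_1$ converge to some $c\in K$. As $\phi$ is continuous, $ch\phi(c)^{-1}=1$ for the element $h\in K_1$ we started from.
\end{proof}

\begin{lemma}\label{BorelLem}
If $g\in K\mu(p)K\cap[\mu(p)]$, then $\langle g\rangle$ meets $\cB_-(\cO)\mu(p)$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition $\cG(L)=K\cB_-(L)$, we may change $g$ within $\langle g\rangle$ so that $g=b\mu(p)\sigma(b)^{-1}$ with $b\in\cB_-(L)$. In particular $g\in\cB_-(L)$. Consider the homomorphism
\[
\delta\colon\cB_-(L)\longrightarrow\cT(L)\stackrel{2\rho}{\longrightarrow}L^\times\stackrel{\mathrm{val}}{\longrightarrow}\mathbb Z .
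\]
It vanishes on $\cB_-(\cO)$, and $\delta\circ\sigma=\delta$ because $\sigma$ fixes $2\rho$. Hence $\delta(g)=\langle2\rho,\mu\rangle$.

Let $I=(\cN_+(\cO)\cap K_1)\,\cB_-(\cO)$ be the preimage of $B_-(k)$ in $K$. By \eqref{minuscule} we have $I\mu(p)\subseteq\mu(p)K$. The Bruhat decomposition of $G(k)$ gives $K=\bigcup_w\cB_-(\cO)\,\dot w\,I$, where $\dot w\in K$ runs through representatives of the Weyl group. Therefore
\[
g=b_1\,(w\mu)(p)\,b_2\quad\text{for some }w,\text{ with }b_1\in\cB_-(\cO),\ b_2\in K .
\]
As $g\in\cB_-(L)$, we have $b_2\in K\cap\cB_-(L)=\cB_-(\cO)$. Applying $\delta$ gives $\langle2\rho,\mu-w\mu\rangle=0$. Since $\mu$ is dominant, $\mu-w\mu$ is a sum of positive coroots, so $w\mu=\mu$. Finally, $\sigma$-conjugation by $\sigma^{-1}(b_2)$ turns $g$ into $\sigma^{-1}(b_2)b_1\mu(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{EquivProp}]
Condition (ii) means that $h\sim1$. It obviously implies (i), and it follows from (i) by Lemmas \ref{BorelLem} and \ref{LangLem}.

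If $h=c\phi(c)^{-1}$ with $c\in K$, then $\phi(c)\in K$, and Lemma \ref{RedLem} gives (iii). If (iii) holds, the same lemma gives $c\in K$ with $c^{-1}h\phi(c)\in K_1$. Then $h\sim1$ by Lemma \ref{LangLem}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{OpenProp}]
For $q\in P$ let $q_M\in M$ be its Levi component, so that $(q,\sigma(q_M))\in E$. For $a\in G(\Fbar)$ consider the morphism of smooth varieties
\[
\pi_a\colon P\times U_-\longrightarrow G,\qquad(q,u)\longmapsto q\,ua\,\sigma(q_M)^{-1}.
\]
Its image is contained in $E\cdot(U_-a)$. Since $d\sigma=0$, its differential at $(1,1)$ is the sum map $\Lie P\oplus\Lie U_-\to\Lie G$, followed by right translation by $a$. This is bijective. Hence $E\cdot(U_-a)$ contains a nonempty open subset of $G$.

Lemma \ref{LangLem} and Proposition \ref{EquivProp} show that $B_-\subseteq\Omega$. In particular $U_-\subseteq\Omega$. Taking $a=1$, we see that the orbit $\Omega$ contains a nonempty open subset of $G$, so it is open. Now let $a$ be arbitrary. Since $G$ is irreducible, $E\cdot(U_-a)$ meets $\Omega$. Since $\Omega$ is stable under $E$, the coset $U_-a$ meets $\Omega$ as well.
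\end{proof}

This completes the proof of Theorems \ref{Main1} and \ref{Main2}.

\begin{remark}
In (\cite{Wo}, Prop.~7.2) the group theoretic statement is given for every dominant $\mu$. This is not needed for the theorems, but the argument above extends to it. Lemma \ref{LangLem} uses only dominance, and gives $K_1\mu(p)K_1\subseteq\langle\mu(p)\rangle$. In Lemma \ref{BorelLem} one replaces the second paragraph by a classical fact (\cite{BT}, 4.4.4): if $g\in K\mu(p)K\cap\cN_-(L)\lambda(p)K$, then $\mu-\lambda$ is a sum of positive coroots, and $g\in\mu(p)K$ if $\lambda=\mu$. The equation $\delta(g)=\langle2\rho,\mu\rangle$ forces $\lambda=\mu$, so $g\in\mu(p)\cB_-(\cO)$. Hence $K\mu(p)K\cap[\mu(p)]=\langle\mu(p)\rangle$. Nothing changes if $\Zp$ is replaced by $W(\mathbb F_q)$ or $\mathbb F_q[[t]]$, with a uniformizer in place of $p$ and the $q$-Frobenius as $\sigma$.
\end{remark}

\end{document}
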